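\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\csr}{C^*_\lambda(\Gamma)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}

\title[Stationary states and $C^*$-simplicity]{A short proof of the stationary characterization of $C^*$-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

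\begin{abstract}
Hartman and Kalantar showed that a countable group is $C^*$-simple exactly when, for some random walk, its reduced $C^*$-algebra has only one stationary state. We give a short proof from textbook facts. It includes a direct proof that $C^*$-simple groups have Powers' averaging property.
\end{abstract}

\maketitle

\section{Introduction}

An action of a non-amenable group on a $C^*$-algebra need not preserve any state, but some state is always preserved on average. For inner actions this means that every proper ideal is annihilated by a stationary state, whether or not it is annihilated by a trace. Stationary states are therefore well suited to questions of simplicity.

Let a countable discrete group $\Gamma$ act by $*$-automorphisms on a unital $C^*$-algebra $\cA$. For $\mu\in\pr(\Gamma)$ and $a\in\cA$, put
\[
P_\mu a=\sum_{g\in\Gamma}\mu(g)\,g^{-1}a .
\]

\begin{defn*}
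A state $\varphi$ on $\cA$ is \emph{$\mu$-stationary} if $\varphi\circ P_\mu=\varphi$. Given an invariant state $\tau$, we say that $(\Gamma,\cA,\tau)$ has the \emph{Powers property} if
\[
\inf_{\nu\in\pr(\Gamma)}\|P_\nu a-\tau(a)1\|=0\qquad\text{for all }a\in\cA .
\]
\end{defn*}

The basic example is the conjugation action on the reduced $C^*$-algebra $\csr$, with its canonical trace $\tau_0$. When this algebra is simple, $\Gamma$ is called \emph{$C^*$-simple}. Our subject is the following result of Hartman and Kalantar \cite[Theorem 5.2]{HK}.

\begin{thm*}[Theorem~\ref{thm:main}]
For a countable discrete group $\Gamma$, the algebra $\csr$ is simple if and only if, for some $\mu\in\pr(\Gamma)$, it has no $\mu$-stationary state other than $\tau_0$.
\end{thm*}

The existing proof has three stages. Kalantar and Kennedy \cite{KK} showed that a $C^*$-simple group acts freely on its Furstenberg boundary, and a shorter argument was found in their work with Breuillard and Ozawa \cite{BKKO}. From this, Haagerup \cite{Haa} and Kennedy \cite{Ken} deduced the Powers property, by passing to the crossed product of the boundary action and then studying convex hulls of orbits in the dual of $\csr$. Finally, Hartman and Kalantar adapted a construction of Kaimanovich and Vershik \cite{KV}: the measure $\mu$ is an infinite convex combination of inductively chosen measures, and its high convolution powers are expanded and estimated. Alpeev \cite{Alp} later showed by Baire category that a generic $\mu$ works. His proof of density uses a construction of the same kind, together with a stopping time.

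We replace the first two stages by one norm estimate. Take an extreme point of a minimal compact convex invariant set of means on $\Gamma$, and let $X$ be its orbit. The stabilizer of a mean is amenable, so $\csr$ acts on $\ell^2(X)$, and it acts isometrically if it is simple. Each element of the group ring compresses to a scalar on a small open subset of $X$. A suitable random group element moves every point of $X$ into that subset with high probability, and the Powers property follows. The universal boundary, crossed products and extensions of states do not appear, and no action has to be shown to be free.

We replace the third stage by one identity. If $b$ solves $b-(1-t)P_\mu b=a$, and $\mu'=(1-t)\mu+t\nu$, then
\[
a-(b-P_{\mu'}b)=tP_\nu b .
\]
So by averaging the single element $b$, we get a small perturbation of $\mu$ for which a given $a\in\ker\tau_0$ is nearly a coboundary. Stationary states vanish on coboundaries, and Baire's theorem finishes the proof. This argument applies to any separable algebra, and so gives the general form \cite[Theorem 5.1]{HK} of the result, along with genericity.

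\begin{thm*}[Theorem~\ref{thm:general}]
If $\cA$ is separable and $\tau$ is an invariant state, then $(\Gamma,\cA,\tau)$ has the Powers property if and only if $\tau$ is the only $\mu$-stationary state for some (equivalently, for a generic) $\mu\in\pr(\Gamma)$.
\end{thm*}

Our contribution is the proof, and several of its ingredients have precedents. Lemma~\ref{lem:concentration} is a uniform version of the barycenter argument by which Furstenberg and Glasner obtain boundaries from minimal affine actions \cite[Theorem III.2.3]{Gla}; compare also the contraction of measures by averaging in \cite{AU}. The use of means to get amenable stabilizers, and the idea of testing simplicity on their quasi-regular representations, come from \cite[Propositions 2.7 and 3.5]{BKKO}. Such representations were studied further by Kalantar and Scarparo \cite{KS} and by Kawabe \cite[Section 8]{Kaw}. Kawabe's generalization of Powers averaging, in the setting of injective envelopes, is the result closest to our Proposition~\ref{prop:powers}. The estimate for an operator with a vanishing corner goes back to Powers \cite{Pow}. In Section~\ref{sec:stationary}, the use of Baire's theorem follows Alpeev, and working with the closed space of coboundaries is in the spirit of Willis's approach to random walks on amenable groups \cite{Wil}.

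Section~\ref{sec:prelim} lists the standard facts we need. Section~\ref{sec:powers} establishes the Powers property, and Section~\ref{sec:stationary} proves the two theorems above. We close by recovering two companion results of \cite{HK}: norm convergence of convolution powers, and the characterization of $C^*$-simplicity by stationary random amenable subgroups.

\section{Preliminaries}\label{sec:prelim}

The group $\Gamma$ is always countable and discrete. We give $\pr(\Gamma)$ the $\ell^1$-metric, which is complete. For a compact Hausdorff space $K$, we write $\pr(K)$ for the Radon probability measures on $K$. This space, and all spaces of states, carry the weak* topology.

\subsection{Stationary states}\label{ss:stationary}
The operators $P_\mu$ are unital positive contractions. They depend affinely on $\mu$, and satisfy $\|P_\mu-P_\nu\|\le\|\mu-\nu\|_1$ and $P_{\mu*\nu}=P_\nu P_\mu$. For any sequence of states $\varphi_n$, the states
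\begin{equation}\label{eq:cesaro}
\psi_n=\frac1n\sum_{k=0}^{n-1}\varphi_n\circ P_\mu^k
\end{equation}
satisfy $\|\psi_n\circ P_\mu-\psi_n\|\le 2/n$, so all their cluster points are $\mu$-stationary. In particular, every non-empty compact convex invariant set of states contains a $\mu$-stationary state.

\subsection{The reduced $C^*$-algebra}\label{ss:reduced}
The algebra $\csr$ is the closed span of the left translations $\lambda_g$ on $\ell^2(\Gamma)$, and $\Gamma$ acts on it by $ga=\lambda_ga\lambda_g^*$. The trace $\tau_0(a)=\langle a\delta_e,\delta_e\rangle$ is invariant and faithful \cite[Section 2.5]{BO}. By faithfulness, the only ideal on which it vanishes is $\{0\}$.

If $\Lambda\le\Gamma$ is amenable, then the permutation representation of $\Gamma$ on $\ell^2(\Gamma/\Lambda)$ extends to a $*$-representation of $\csr$. This is the Hulanicki--Reiter theorem combined with continuity of induction \cite[Theorems G.3.2 and F.3.5]{BHV}.

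\subsection{Means and barycenters}\label{ss:means}
A \emph{mean} on $\Gamma$ is a state on $\ell^\infty(\Gamma)$. Left translation gives an action of $\Gamma$ on the means by affine homeomorphisms. The stabilizer $\Lambda$ of a mean $m$ is amenable. Indeed, a choice of representatives for the cosets $\Lambda g$ gives a $\Lambda$-equivariant map $r:\Gamma\to\Lambda$, and $f\mapsto m(f\circ r)$ is then an invariant mean on $\Lambda$.

Let $K$ be a compact convex invariant set of means. The \emph{barycenter map}
\[
\beta:\pr(K)\to K,\qquad \beta(\eta)(f)=\int_K m(f)\,d\eta(m),
\]
is continuous, affine and equivariant. If $x$ is an extreme point of $K$, then $\delta_x$ is the only measure with barycenter $x$ \cite[Propositions 1.1 and 1.4]{Phe}.

\section{Extreme means and Powers averaging}\label{sec:powers}

In this section we derive the Powers property from simplicity.

By Zorn's lemma there is a set $K$ that is minimal among the non-empty compact convex invariant sets of means on $\Gamma$. By the Krein--Milman theorem $K$ has an extreme point. Let $X\subseteq K$ be the orbit of one such point. All points of $X$ are extreme in $K$ and have amenable stabilizers. Hence there is a unital $*$-representation
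\[
\pi:\csr\to\cB(\ell^2(X)),\qquad \pi(\lambda_g)\delta_y=\delta_{gy}.
\]
We fix $K$, $X$ and $\pi$ for the rest of the paper.

\begin{lem}\label{lem:concentration}
Let $U\subseteq K$ be an open neighborhood of an extreme point $x$, and let $\ep>0$. There is a finitely supported $\nu\in\pr(\Gamma)$ such that
\[
\nu(\{h\in\Gamma: hy\notin U\})\le\ep\qquad\text{for all }y\in K .
\]
\end{lem}

\begin{proof}
Choose a continuous $f:K\to[0,1]$ with $f(x)=0$ and $f=1$ outside $U$, and set $f_h(y)=f(hy)$. The quantity to be bounded is at most $\sum_h\nu(h)f_h(y)$. So it suffices to show that $0$ lies in the norm closed convex hull of $\{f_h:h\in\Gamma\}$ in $C(K,\mathbb R)$.

Suppose it does not. By the Hahn--Banach theorem there are $\alpha>0$ and a signed Radon measure $\sigma$ of norm one with $\int f_h\,d\sigma\ge\alpha$ for all $h$. Since $f_h\ge0$, the set
\[
\cC=\Big\{\eta\in\pr(K):\int f_h\,d\eta\ge\alpha\text{ for all }h\in\Gamma\Big\}
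\]
contains $|\sigma|$. This set is compact, convex and invariant, so $\beta(\cC)=K$ by minimality of $K$. Thus some measure in $\cC$ has barycenter $x$, and that measure must be $\delta_x$. This gives $f(x)\ge\alpha$, a contradiction.
\end{proof}

\begin{prop}\label{prop:powers}
If $\pi$ is injective, and in particular if $\Gamma$ is $C^*$-simple, then $(\Gamma,\csr,\tau_0)$ has the Powers property.
\end{prop}

\begin{proof}
Since $\tau_0$ and the $P_\nu$ are contractions, it is enough to consider $a=\sum_{g\in F}a_g\lambda_g$ with $F\subseteq\Gamma$ finite. For $y\in X$ let $F_y=\{g\in F:gy=y\}$, and pick $x\in X$ with $|F_x|$ as small as possible. As $K$ is Hausdorff, $x$ has an open neighborhood $U\subseteq K$ with $gU\cap U=\emptyset$ for all $g\in F\setminus F_x$. For $y\in U\cap X$ we then have $F_y\subseteq F_x$, and so $F_y=F_x$ by the choice of $x$.

Write $u_g=\pi(\lambda_g)$, let $p$ be the orthogonal projection onto $\ell^2(U\cap X)$, and let $q=1-p$. We have just seen that $pu_gp=p$ for $g\in F_x$, and that $pu_gp=0$ for $g\in F\setminus F_x$. Put
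\[
c=\sum_{g\in F_x}a_g,\qquad T=\pi(a-c1).
\]
Then $pTp=0$, that is, $T=pTq+qT$. Hence for all unit vectors $\xi,\zeta\in\ell^2(X)$,
\begin{equation}\label{eq:corner}
|\langle T\xi,\zeta\rangle|\le\|T\|\,\big(\|q\xi\|+\|q\zeta\|\big).
\end{equation}

Given $\ep>0$, let $\nu$ be provided by Lemma~\ref{lem:concentration} for $U$ and $\ep^2$. For every unit vector $\xi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mass}
\begin{split}
\Big(\sum_h\nu(h)\|qu_h\xi\|\Big)^2&\le\sum_h\nu(h)\|qu_h\xi\|^2\\
&=\sum_{y\in X}|\xi(y)|^2\,\nu(\{h:hy\notin U\})\le\ep^2 .
\end{split}
\end{equation}
An injective $*$-homomorphism is isometric, and $\pi(P_\nu a-c1)=\sum_h\nu(h)u_h^*Tu_h$. So by \eqref{eq:corner} and \eqref{eq:mass},
\[
\|P_\nu a-c1\|=\sup_{\|\xi\|=\|\zeta\|=1}\Big|\sum_h\nu(h)\langle Tu_h\xi,u_h\zeta\rangle\Big|\le2\ep\|T\| .
\]
Applying the invariant state $\tau_0$, we get $|\tau_0(a)-c|\le2\ep\|T\|$. Neither $c$ nor $T$ depends on $\ep$. Therefore $c=\tau_0(a)$, and the last display is the required estimate.
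\end{proof}

\section{Unique stationarity and $C^*$-simplicity}\label{sec:stationary}

In this section we pass from averages that depend on the element $a$ to a single measure that serves for all elements. We treat a general action first.

\begin{thm}\label{thm:general}
Let $\Gamma$ act on a separable unital $C^*$-algebra $\cA$, preserving a state $\tau$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $(\Gamma,\cA,\tau)$ has the Powers property.
\item[(ii)] For all $\mu$ in some dense $G_\delta$ subset of $\pr(\Gamma)$, the only $\mu$-stationary state on $\cA$ is $\tau$.
\item[(iii)] For some $\mu\in\pr(\Gamma)$, the only $\mu$-stationary state on $\cA$ is $\tau$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). The space $E=\ker\tau$ is a separable Banach space preserved by every $P_\mu$. For $a\in E$ and $\ep>0$ let
\[
\cO(a,\ep)=\{\mu\in\pr(\Gamma):\|a-(b-P_\mu b)\|<\ep\text{ for some }b\in E\}.
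\]
This set is open, because $\mu\mapsto P_\mu b$ is continuous for each $b$. To see that it is dense, take any $\mu\in\pr(\Gamma)$ and $0<t<1$. The element
\[
b=\sum_{n\ge0}(1-t)^nP_\mu^na\in E
\]
satisfies $b-(1-t)P_\mu b=a$. By (i) there is $\nu\in\pr(\Gamma)$ with $\|P_\nu b\|<\ep$. For $\mu'=(1-t)\mu+t\nu$ we have
\[
a-(b-P_{\mu'}b)=tP_\nu b .
\]
So $\mu'\in\cO(a,\ep)$, while $\|\mu'-\mu\|_1\le2t$. This proves density.

Intersect the sets $\cO(a,1/n)$ over all $n\ge1$ and all $a$ in a countable dense subset of $E$. By Baire's theorem the result is a dense $G_\delta$ set, and for each $\mu$ in it,
\begin{equation}\label{eq:dense}
(1-P_\mu)E\ \text{ is dense in }E .
\end{equation}
A $\mu$-stationary state $\varphi$ vanishes on $(1-P_\mu)E$, and hence on $E$. Thus $\varphi(a-\tau(a)1)=0$ for all $a\in\cA$, that is, $\varphi=\tau$. This proves (ii), and (ii) clearly implies (iii).

Finally assume (iii), and let $M_n=\frac1n\sum_{k=0}^{n-1}P_\mu^k$, an operator of the form $P_\nu$. For self-adjoint $a\in\cA$, choose states $\varphi_n$ with $|\varphi_n(M_na)-\tau(a)|=\|M_na-\tau(a)1\|$. The states $\varphi_n\circ M_n$ have the form \eqref{eq:cesaro}, so $\tau$ is their only cluster point, and they converge to it. Hence $\|M_na-\tau(a)1\|\to0$. By linearity this holds for every $a\in\cA$, which gives (i).
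\end{proof}

\begin{thm}\label{thm:main}
For a countable discrete group $\Gamma$, the algebra $\csr$ is simple if and only if, for some $\mu\in\pr(\Gamma)$, it has no $\mu$-stationary state other than $\tau_0$.
\end{thm}

\begin{proof}
The algebra $\csr$ is separable. If it is simple, then Proposition~\ref{prop:powers} and Theorem~\ref{thm:general} provide $\mu$.

Conversely, suppose that such a $\mu$ exists, and let $I$ be a proper closed ideal of $\csr$. The states that vanish on $I$ are the states of $\csr/I$, so they form a non-empty compact convex set. This set is invariant because the action is inner. By Section~\ref{ss:stationary} it contains a $\mu$-stationary state, which can only be $\tau_0$. Since $\tau_0$ is faithful, $I=\{0\}$.
\end{proof}

\subsection{More on $C^*$-simple measures}

The proof of the main theorem is now complete. Following \cite{HK}, call a measure \emph{$C^*$-simple} if it has the property in Theorem~\ref{thm:main}. The measures built in \cite{HK} and \cite{Alp} have some further features, which our argument also yields.

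\begin{cor}
Under the conditions of Theorem~\ref{thm:general}, there is a symmetric, fully supported $\theta\in\pr(\Gamma)$ such that $\|P_\theta^na-\tau(a)1\|\to0$ for all $a\in\cA$. In particular, $\tau$ is the only $\theta$-stationary state.
\end{cor}

\begin{proof}
In the density argument we may replace $\nu$ by the symmetric measure $\nu*\check\nu$, where $\check\nu(g)=\nu(g^{-1})$, because $\|P_{\check\nu}P_\nu b\|\le\|P_\nu b\|$. So Baire's theorem can be applied within the closed set of symmetric measures. There, each condition $\mu(g)>0$ is also open and dense. We obtain a symmetric, fully supported $\mu$ satisfying \eqref{eq:dense}. Let $\theta=\frac12(\delta_e+\mu)$. By the binomial formula,
\[
\|P_\theta^n(1-P_\mu)\|\le2^{-n}\sum_{k=0}^{n+1}\left|\binom nk-\binom n{k-1}\right|=2^{1-n}\binom n{\lfloor n/2\rfloor}\longrightarrow0 .
\]
Thus the contractions $P_\theta^n$ tend to $0$ pointwise on $(1-P_\mu)E$, and hence on $E$. Apply this to $a-\tau(a)1$.
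\end{proof}

Let $\Sub_a(\Gamma)\subseteq\{0,1\}^\Gamma$ be the set of amenable subgroups, with the action $g\cdot\Lambda=g\Lambda g^{-1}$. It is closed, since a finitely generated subgroup of a limit of amenable subgroups is contained in one of them. The second characterization in \cite{HK} (Corollary 5.7 there) was deduced from Kennedy's theorem on uniformly recurrent subgroups \cite{Ken}. Proposition~\ref{prop:powers} makes that theorem unnecessary as well.

\begin{cor}
The group $\Gamma$ is $C^*$-simple if and only if, for some $\mu\in\pr(\Gamma)$, the only $\mu$-stationary probability measure on $\Sub_a(\Gamma)$ is $\delta_{\{e\}}$. Every $C^*$-simple measure $\mu$ has this property.
\end{cor}

\begin{proof}
By Section~\ref{ss:reduced}, each $\Lambda\in\Sub_a(\Gamma)$ gives a state $\varphi_\Lambda$ on $\csr$ with $\varphi_\Lambda(\lambda_g)=1_\Lambda(g)$, namely the vector state of the trivial coset in $\ell^2(\Gamma/\Lambda)$. The map $\Lambda\mapsto\varphi_\Lambda$ is continuous and equivariant, and $\varphi_{\{e\}}=\tau_0$.

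Let $\mu$ be $C^*$-simple, and let $\eta\in\pr(\Sub_a(\Gamma))$ be $\mu$-stationary. The state $\int\varphi_\Lambda\,d\eta(\Lambda)$ is $\mu$-stationary, so it equals $\tau_0$. Hence $\eta(\{\Lambda:g\in\Lambda\})=0$ for each $g\ne e$, and $\eta=\delta_{\{e\}}$ because $\Gamma$ is countable. Together with Theorem~\ref{thm:main}, this proves the forward implication and the last assertion.

Conversely, suppose that $\delta_{\{e\}}$ is the only $\mu$-stationary measure. The closure of $\{\stab_\Gamma(y):y\in X\}$ in $\Sub_a(\Gamma)$ is compact and invariant. So it carries a $\mu$-stationary measure, and must contain $\{e\}$. Each state $\varphi_{\stab_\Gamma(y)}=\langle\pi(\cdot)\delta_y,\delta_y\rangle$ vanishes on $\ker\pi$, and by continuity so does $\tau_0$. Therefore $\pi$ is injective. Proposition~\ref{prop:powers} and Theorems~\ref{thm:general} and~\ref{thm:main} now show that $\Gamma$ is $C^*$-simple.
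\end{proof}

\end{document}
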